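# A Self-Normalized Test for Constancy of the Variance under Sharp Moment, Mixing and Block Length Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt, Wornowizki, Fried and Dehling proved a central limit theorem for Gini's mean difference of logarithmic block variances. It requires blocks of length $n^s$ with $1/2<s<3/4$, absolute regularity, and more than $2+2/s$ moments. We centre and scale the same statistic by quantities computed from nearby blocks, and determine exactly when the result is asymptotically standard normal. For non-degenerate short-range dependent noise with $p>2$ moments and strong mixing coefficients $O(k^{-a})$, and a Lipschitz mean, this is guaranteed if and only if
$$\frac1{1+a}<s<\frac79\qquad\text{and}\qquad\Big(s<\frac12\quad\text{or}\quad\frac sa+\frac{2+2s}{p}\le1\Big).$$
Neither a fourth moment nor a long run variance is needed. For the original normalization, we raise the upper limit from $3/4$ to the optimal value $7/9$. We also find the local power of both tests.

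## 1. Introduction

Constancy of the variance of a time series can be checked by comparing sample variances from different parts of the data. Wornowizki, Fried and Meintanis [12] did so for independent observations, with permutation critical values. Schmidt, Wornowizki, Fried and Dehling [9] developed an asymptotic theory in the model
$$X_i=\sigma(i/n)Y_i+\mu(i/n),\qquad 1\le i\le n,$$
where $(Y_i)$ is stationary with mean zero and variance one, and $\mu$ is Lipschitz. The null hypothesis is $\sigma\equiv\sigma_H$.

Cut the sample into $b=\lfloor n/\ell\rfloor$ blocks of length $\ell=\lfloor n^s\rfloor$. Let $\hat\sigma_j^2$ be the sample variance of block $j$, with divisor $\ell$, and put
$$\hat\nu_j=\log\hat\sigma_j^2,\qquad U(n)=\frac1{b(b-1)}\sum_{j\ne k}|\hat\nu_j-\hat\nu_k|.$$
The main result of [9], Theorem 2.5, states that under the null hypothesis
$$\sqrt b\Big(\frac{\sqrt\ell}{\kappa}U(n)-\frac2{\sqrt\pi}\Big)\xrightarrow{\mathcal D}\mathcal N(0,\psi^2),\qquad\psi^2=\frac43+\frac8\pi(\sqrt3-2),\tag{1.1}$$
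where $\kappa^2$ is the long run variance of $(Y_i^2)$. It assumes $1/2<s<3/4$, a sufficiently fast polynomial $\beta$-mixing rate, and a moment of order above $2+2/s$, hence above $14/3$.

Dehling, Giraudo and Schmidt [2] later treated general functions of local moments of stationary Bernoulli shifts. For variances they need fourth moments and $b/\ell\to0$, and more moments for an explicit centring. Schmidt [8] studied block means under strong mixing, again for $s>1/2$.

We show that most of these restrictions disappear when $U(n)$ is calibrated differently. Pair block $j$ with block
$$j^*=j+2\quad(j\text{ even}),\qquad j^*=j+6\quad(j\text{ odd}).$$
Put $b'=b-6$, $R_j=b^{-1}\sum_k|\hat\nu_j-\hat\nu_k|$ and $\bar R=b^{-1}\sum_jR_j$, and define
$$V(n)=\frac1{b'}\sum_{j\le b'}|\hat\nu_j-\hat\nu_{j^*}|,\qquad\hat\tau_n^2=\frac1{b'}\sum_{j\le b'}\big(R_j+R_{j^*}-\bar R-|\hat\nu_j-\hat\nu_{j^*}|\big)^2,$$
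$$T_n=\sqrt b\;\frac{U(n)-V(n)}{\hat\tau_n}.$$
We set $T_n=0$ if some $\hat\sigma_j$ vanishes, and use the conventions $0/0=0$ and $x/0=\pm\infty$ for $x\ne0$.

Subtracting $V(n)$ cancels both the bias of $U(n)$ and its linear Hoeffding term. The remaining kernel is square integrable as soon as its arguments are integrable. This is why a normal limit survives when $Y_i^2$ has infinite variance.

Comparing local with overall dispersion goes back to von Neumann [11]. For independent data, Deb, Ghosal and Sen [1] study statistics of the form $1-V/U$ on geometric graphs and prove studentized central limit theorems. The quantity estimated by $\hat\tau_n^2$ is the distance variance of Székely, Rizzo and Bakirov [10]. The Hilbert space representation we use, and the sufficiency of first moments for it, are known from that theory; see Lyons [5]. Our contribution is the exact range of validity for dependent block variances with a trend.

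Section 2 states the results under the null hypothesis, and Section 3 gives the main steps of the proofs. Section 4 treats alternatives and the boundary $s=7/9$. The remaining proofs are in the appendix.

## 2. Main Results

### 2.1. Basic Definitions and Assumptions

Let $(Y_i)_{i\in\mathbb Z}$ be strictly stationary with $EY_1=0$ and $EY_1^2=1$, and write $S_m=\sum_{i=1}^m(Y_i^2-1)$. The strong mixing coefficients are $\alpha(0)=1$ and
$$\alpha(k)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\sigma(Y_i,i\le0),\ B\in\sigma(Y_i,i\ge k)\}.$$
They are bounded by the $\beta$-mixing coefficients used in [9]. Put $\alpha^{-1}(u)=\min\{k:\alpha(k)\le u\}$ and $Q(u)=\inf\{t:P(Y_1^2>t)\le u\}$.

Two assumptions describe the model. The first expresses short-range dependence, and the second replaces the condition $\kappa>0$.

**(A1)** $E(\sum_iw_iY_i)^2\le C\sum_iw_i^2$ for all finite sums, that is, $(Y_i)$ has a bounded spectral density.

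**(A2)** For some $K<\infty$, $\ \limsup_{t\downarrow0}\min_{m\le Kt^{-2}}|Ee^{itS_m}|<1$.

Two further assumptions involve the block length.

**(A3)** $\alpha(k)=o(k^{1-1/s})$.

**(A4)** If $s\ge1/2$, then $I(x):=\int_0^1Q(u)\min\{\alpha^{-1}(u)Q(u),x\}\,du=o(x^{1-s})$ as $x\to\infty$.

For $s<1/2$, (A4) imposes nothing. For statements involving $\kappa$ we use the condition of Doukhan, Massart and Rio [3].

**(G)** $\int_0^1\alpha^{-1}(u)Q(u)^2\,du<\infty$ and $\kappa>0$.

By Hölder's inequality, the integral in (G) is finite if $E|Y_1|^{4+2\delta}<\infty$ and $\sum_k\alpha(k)^{\delta/(2+\delta)}<\infty$. Thus the standing assumptions of [9] imply (G).

**Example 2.1.**

1. (A2) holds if $m^{-1/\gamma}S_m$ has a non-degenerate limit law for some $\gamma\in(1,2]$, Gaussian or not. Choose $u>0$ where the limiting characteristic function has modulus below one, and take $m=\lfloor(u/t)^\gamma\rfloor$.
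2. Let $Y_i=h_i\eta_i$, where the $\eta_i$ are i.i.d. and centred, $\eta_1^2$ is not constant, and $(h_i)$ is stationary, ergodic and independent of $(\eta_i)$. Then (A1) is clear. Conditioning on $(h_i)$ gives $|Ee^{itS_m}|\le E\exp(-ct^2\sum_{i\le m}h_i^41_{\{|h_i|\le K\}})$ for small $t$. So (A2) follows from the ergodic theorem with $m=\lfloor t^{-2}\rfloor$.
3. By the results quoted in Section A.7, (G) implies (A1) and (A2). It also implies (A4), since $I$ is then bounded. Finally it gives $\sum_k\alpha(k)<\infty$, hence $\alpha(k)=o(1/k)$ and (A3) for $s\ge1/2$.

### 2.2. Asymptotic Results

**Theorem 2.2.** *Let $0<s<7/9$, let $\mu$ be Lipschitz, and assume (A1)–(A4). Under the null hypothesis,*
$$T_n\xrightarrow{\mathcal D}\mathcal N(0,1).$$
*If $\mu$ is constant, the restriction $s<7/9$ can be replaced by $s<1$.*

The conditions on moments, mixing rate and block length are jointly optimal.

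**Theorem 2.3.** *Fix $p>2$, $a>0$ and $s\in(0,1)$. The following are equivalent.*

1. *Under the null hypothesis, $T_n\xrightarrow{\mathcal D}\mathcal N(0,1)$ for every Lipschitz $\mu$ and every process satisfying (A1), (A2), $E|Y_1|^p<\infty$ and $\alpha(k)=O(k^{-a})$.*
2. *$\frac1{1+a}<s<\frac79$, and either $s<\frac12$ or $\frac sa+\frac{2+2s}p\le1$.*

*The equivalence also holds with $\beta$-mixing in place of $\alpha$-mixing. It holds for the class of i.i.d. noise if one puts $a=\infty$ in statement 2.*

For instance, take geometric mixing and the value $s=0.7$ recommended in [9]. Any moment of order above $3.4$ now suffices, whereas [9] requires an order above $4.85$. For $s<1/2$, Theorem 2.2 needs no moment beyond the variance being tested.

### 2.3. The Original Normalization

Let $y_j$ be the sample variance of the noise $(Y_i)$ on block $j$. Put $\nu_j=\log(y_j\vee c_0)$, where $c_0>0$ is the small constant of Lemma 3.1 below. Under (G), define
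$$\theta_n=\frac{\sqrt\ell}\kappa E|\nu_1-\nu_1'|,$$
with $\nu_1'$ an independent copy of $\nu_1$. This centring does not depend on $\mu$.

**Theorem 2.4.** *Let $0<s<7/9$, let $\mu$ be Lipschitz, and assume (G) and (A3). Then $\theta_n\to2/\sqrt\pi$, and under the null hypothesis*
$$\sqrt b\Big(\frac{\sqrt\ell}\kappa U(n)-\theta_n\Big)\xrightarrow{\mathcal D}\mathcal N(0,\psi^2).$$
*If $\mu$ is constant, the restriction $s<7/9$ can be replaced by $s<1$.*

**Corollary 2.5.** *Suppose that $\kappa>0$, $E|Y_1|^{4+2\delta}<\infty$ and $\beta(k)\le Ck^{-\rho(2+\delta)(1+\delta)/\delta^2}$, where $0<\delta\le1$ and $\rho>1$. Let $(1+\delta\frac{\rho-1}{\rho+1})^{-1}<s<1$. Then (1.1) holds under the null hypothesis for every Lipschitz $\mu$ if and only if $s<7/9$.*

This contains Theorem 2.5 of [9]. It raises the upper limit on $s$, and drops the second lower bound on $s$ and the extra restriction on $\rho$ imposed there. The remaining lower bound serves only to replace $\theta_n$ by $2/\sqrt\pi$. We do not claim that it is optimal, and $T_n$ does not need it.

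## 3. Outline and Main Ideas of the Proofs

All statistics are scale invariant, so we take $\sigma_H=1$. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

For $x\in\mathbb R^b$, let $U[x]$, $V[x]$ and $\hat\tau[x]$ be the statistics computed from $x$ in place of $\hat\nu$. Write $|z|_r=(b^{-1}\sum_j|z_j|^r)^{1/r}$. As $j\mapsto j^*$ is injective,
$$\begin{aligned}|U[x+z]-U[x]|+|V[x+z]-V[x]|&\le C|z|_1,\\|\hat\tau[x+z]-\hat\tau[x]|&\le C|z|_2\le C\sqrt b\,|z|_1.\end{aligned}\tag{3.1}$$

### 3.1. The Distribution of a Single Block

The first lemma keeps the logarithm away from its singularity.

**Lemma 3.1.** *Under (A3) there is $c_0\in(0,1)$ such that the following holds with probability tending to one. For all weights $\sigma_i\ge\sigma_0>0$, the sample variance of $(\sigma_iY_i)$ is at least $c_0\sigma_0^2$ on every block.*

Let $W=S_\ell/\ell$ and $\bar Y=\ell^{-1}\sum_{i\le\ell}Y_i$. Then $y_1=1+W-\bar Y^2$, and $E\bar Y^2\le C/\ell$ under (A1). The function $\log(\cdot\vee c_0)$ is Lipschitz, bounded below and smooth near $1$, so
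$$|\nu_1|\le C(|W|+\bar Y^2\wedge1),\qquad|\nu_1-W|\le C(W^2+\bar Y^2).\tag{3.2}$$

Block sums need not be approximately normal. The next bound takes the place of a Berry–Esseen estimate.

**Lemma 3.2.** *Under (A2) and (A3), $\ |Ee^{itS_m}|\le Ce^{-cmt^2}+C|t|^{1-s}$ for all $m\ge1$ and $t\in\mathbb R$.*

Let $Z$ be integrable with distribution function $F$, and let $Z'$ be an independent copy. Put $\xi_x=1_{[x,\infty)}-F\in L^2(\mathbb R)$. Then $|x-y|=\|\xi_x-\xi_y\|^2$ and $E\xi_Z=0$, so
$$h(x,y):=E|x-Z|+E|y-Z|-E|Z-Z'|-|x-y|=2\langle\xi_x,\xi_y\rangle.$$
The distance variance of $Z$ is
$$\tau(Z)^2:=Eh(Z,Z')^2=4\iint\big(F(t\wedge u)-F(t)F(u)\big)^2dt\,du.\tag{3.3}$$
By the Cauchy–Schwarz inequality, $\tau(Z)\le2E\|\xi_Z\|^2=E|Z-Z'|$.

**Lemma 3.3.** *Assume (A1)–(A4).*

*(a) $\tau(\nu_1)\ge c\ell^{-1/2}$ for large $n$.*

*(b) $E(|\nu_1|-\eta\sqrt{b/\ell})_+=o(\ell^{-1/2})$ for every $\eta>0$.*

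*(c) If $s\ge3/4$, then $E|W|=o(n^{-1/4})$.*

### 3.2. A Central Limit Theorem under a First Moment Condition

Call a triangular array $Z=(Z_1,\dots,Z_b)$ *admissible* if the entries of each row are identically distributed and integrable, and the strong mixing coefficient between $\sigma(Z_i,i\le j)$ and $\sigma(Z_i,i\ge j+2)$ is at most $\alpha_n=o(1/b)$ for all $j$. Under (A3), $\nu$ is admissible with $\alpha_n=\alpha(\ell)$.

Adjacent entries may be strongly dependent. The alternating lags $2$ and $6$ keep this dependence out of the limit variance.

**Proposition 3.4.** *Let $Z$ be admissible, with $\tau(Z_1)=1$ and $E(|Z_1|-\eta\sqrt b)_+\to0$ for every $\eta>0$. Then*
$$\sqrt b\,(U[Z]-V[Z])\xrightarrow{\mathcal D}\mathcal N(0,1),\qquad\hat\tau[Z]\xrightarrow{P}1.$$

### 3.3. Removing the Trend

A Lipschitz trend shifts $\hat\nu_j$ by $O(b^{-2})$. By (3.1), this is negligible when $s<3/4$. However, $\nu_1-\nu_1'$ is symmetric, so a deterministic shift acts on the statistic only to second order. Its critical size is
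$$\varepsilon_n=\ell^{-1/2}b^{-1/4},\qquad\text{for which}\qquad\sqrt\ell\,\varepsilon_n^2\sim n^{-1/2},\qquad b^{-2}/\varepsilon_n\sim n^{(9s-7)/4}.\tag{3.4}$$
This explains the exponent $7/9$. Put $H(\delta)=E|\nu_1-\nu_1'+\delta|-E|\nu_1-\nu_1'|$.

**Proposition 3.5.** *Assume (A1)–(A3), $s>1/2$ and $E|W|=o(n^{-1/4})$.*

*(a) Uniformly in $\delta=O(\varepsilon_n)$, we have $0\le H(\delta)\le C\sqrt\ell\,\delta^2+o(n^{-1/2})$. Under (G),*
$$H(\delta)=\frac{\sqrt\ell\,\delta^2}{2\sqrt\pi\,\kappa}+o(n^{-1/2}).$$

*(b) If $d\in\mathbb R^b$ is deterministic and $\max_j|d_j|=O(\varepsilon_n)$, then*
$$U[\nu+d]-U[\nu]=\frac1{b(b-1)}\sum_{j\ne k}H(d_j-d_k)+o_P(n^{-1/2}),$$
$$V[\nu+d]-V[\nu]=\frac1{b'}\sum_{j\le b'}H(d_j-d_{j^*})+o_P(n^{-1/2}).$$

**Proposition 3.6.** *Assume (A1)–(A4) and the null hypothesis. If $s<7/9$, or if $\mu$ is constant, then*
$$|U(n)-U[\nu]|+|V(n)-V[\nu]|=o_P(n^{-1/2}),\qquad\hat\tau_n-\hat\tau[\nu]=o_P(\ell^{-1/2}).$$

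### 3.4. Proof of Theorem 2.2

By Lemma 3.3(a) and (b), Proposition 3.4 applies to $Z_j=\nu_j/\tau(\nu_1)$. By Lemma 3.3(a), the errors in Proposition 3.6 are $o_P(\tau(\nu_1)/\sqrt b)$ and $o_P(\tau(\nu_1))$, respectively. Slutsky's lemma completes the proof. ∎

## 4. Extensions

### 4.1. Local Alternatives and the Boundary $s=7/9$

Let $N,N'$ be independent standard normal variables. It is known [4, 9] that $\psi^2=4\operatorname{Var}(E(|N-N'|\mid N))$. Hoeffding's decomposition therefore gives
$$\tau_0^2:=\tau(N)^2=\operatorname{Var}|N-N'|-\frac{\psi^2}2=\frac43-\frac4\pi(\sqrt3-1).$$

**Theorem 4.1.** *Assume (G).*

*(a) Let $1/2<s\le7/9$ and let $\mu$ be Lipschitz. Let $\sigma^2(x)=\sigma_H^2(1+\varepsilon_nf_n(x))$, where $f_n$ converges uniformly to a càdlàg function $f$. Put*
$$g=f+1_{\{s=7/9\}}\frac{(\mu')^2}{12\sigma_H^2},\qquad\lambda=\frac1{\sqrt\pi\,\kappa^2}\Big(\int_0^1g^2-\Big(\int_0^1g\Big)^2\Big).$$
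*Then*
$$\sqrt b\Big(\frac{\sqrt\ell}\kappa U(n)-\theta_n\Big)\xrightarrow{\mathcal D}\mathcal N(\lambda,\psi^2),\qquad T_n\xrightarrow{\mathcal D}\mathcal N(\lambda/\tau_0,1).$$

*(b) If $s>7/9$ and $\mu(x)=x^2$, both statistics tend to $+\infty$ in probability under the null hypothesis.*

Both tests reject for large values. Since $\psi/\tau_0\approx1.27$, the test based on $T_n$ has strictly larger local power whenever $\lambda>0$. For $1/2<s<7/9$, the detection scale of both tests is $\varepsilon_n\sim n^{-(1+s)/4}$. In particular, their limiting power against variance changes of size $n^{-1/2}$ equals their level.

### 4.2. Fixed Alternatives

**Proposition 4.2.** *Let $s\in(0,1)$, let $\mu$ be Lipschitz, and assume (A1) and (A3). If $\sigma$ is càdlàg, bounded away from zero and not almost everywhere constant, then $T_n\to\infty$ in probability.*

## Appendix A. Proofs

The results (F1)–(F4) used below are stated in Section A.7.

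### A.1. Proofs of Lemmas 3.1–3.3

**Proof of Lemma 3.1.** Choose $\eta>0$ such that $P(Y_1>\eta)\ge2\eta$ and $P(Y_1<-\eta)\ge2\eta$. Fix an integer $K>1/s$ and put $m=\lfloor\ell/(2K)\rfloor$. Call a stretch of $m$ consecutive indices *good* if at least $\eta m$ of its values exceed $\eta$ and at least $\eta m$ lie below $-\eta$.

By (A3), $\alpha(k)\le Ck^{-(1-s)}$. Chebyshev's inequality shows that a stretch fails to be good with probability at most $Cm^{-(1-s)}\le Cb^{-s}$. Each block contains $K$ stretches separated by gaps of length $m$. The probability that none of them is good is at most $Cb^{-sK}+K\alpha(m)=o(1/b)$.

So, with probability tending to one, every block contains a good stretch. On such a block the sample variance is
$$\ell^{-2}\sum_{i<r}(\sigma_iY_i-\sigma_rY_r)^2\ge(\eta m/\ell)^2(2\eta\sigma_0)^2.\qquad∎$$

**Proof of Lemma 3.2.** It suffices to treat small $t>0$. Put $A(m)=|Ee^{itS_m}|$. By (A2), $A(m_0)\le\omega$ for some $m_0\le Kt^{-2}$, where $\omega\in(0,1)$ does not depend on $t$. Let $q=\lceil t^{-s}\rceil$.

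For $m\ge m_0+q$, split $S_m$ into consecutive sums of $m_0$, $q$ and $m-m_0-q$ terms. Deleting the middle sum changes the characteristic function by at most $2tq$. By (F1), factorizing what remains costs at most $16\alpha(q)$. Both errors are $O(t^{1-s})$, so
$$A(m)\le\omega A(m-m_0-q)+Ct^{1-s}.$$
Iteration gives $A(m)\le\omega^{\lfloor m/(m_0+q)\rfloor}+Ct^{1-s}/(1-\omega)$. Finally, $m_0+q\le Ct^{-2}$. ∎

**Proof of Lemma 3.3.** (a) By Lemma 3.2 and (F4), $\sqrt\ell\,W$ lies in any given interval of length $\eta$ with probability at most $C\eta+o(1)$, uniformly in the interval. Moreover, $y_1\to1$ and $\sqrt\ell\,\bar Y^2\to0$ in probability. Hence, for small fixed $\eta$ and large $n$, every interval of length $\eta/\sqrt\ell$ contains $\nu_1$ with probability at most $1/3$.

The quartiles of $\nu_1$ are thus at least $\eta/\sqrt\ell$ apart. For $t,u$ strictly between them, $F(t\wedge u)-F(t)F(u)\ge1/16$. Now use (3.3).

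(b), (c) If $s<1/2$, then $\sqrt{b/\ell}$ grows like a power of $n$. Since $\nu_1$ is bounded below and $P(\nu_1>t)\le e^{-t}$ for $t>0$, (b) follows.

For $s\ge1/2$ we use Rio's truncation method [7, Chapter 6] to show that, for large $x$,
$$E(|S_\ell|-x)_+\le C\ell I(x)/x.\tag{A.1}$$
Let $u=\inf\{v>0:\alpha^{-1}(v)Q(v)\le x\}$, $q=\alpha^{-1}(u)$ and $M=Q(u)$, taking right limits if $u=0$. Then
$$qM\le x,\qquad\alpha(q)\le u,\qquad Mu\le\int_0^uQ\le I(x)/x.$$
Replacing $Y_i^2-1$ by $Y_i^2\wedge M-E(Y_i^2\wedge M)$ changes $S_\ell$ by at most $2\ell\int_0^uQ$ in $L^1$.

Collect the truncated terms into consecutive groups of $q$ terms, the last possibly shorter, with sums $G_k$. Subtract from $G_k$ its conditional expectation given all $Y_i$ up to the end of group $k-2$. By (F1), this costs at most $4\ell M\alpha(q)\le4\ell I(x)/x$ in $L^1$ in total.

The even and the odd groups now each form a martingale difference sequence. By (F2), their total $\Sigma$ satisfies
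$$E\Sigma^2\le2\sum_kEG_k^2\le16\ell\int_0^1(\alpha^{-1}\wedge q)(Q\wedge M)^2\le16\ell I(x).$$
Since $(|\Sigma|-x)_+\le\Sigma^2/(4x)$, this proves (A.1).

By (3.2), (A.1) and (A4), the expectation in (b) is at most
$$C\ell^{-1}E(|S_\ell|-c\eta\sqrt n)_++C/\ell=o(n^{-s/2}).$$
For (c), take $x=\ell^{1/(1+s)}$ in (A.1). This gives $E|W|\le Cn^{-s^2/(1+s)}$, and $s^2/(1+s)\ge9/28>1/4$ for $s\ge3/4$. ∎

### A.2. Proof of Proposition 3.4

For $z\in\mathbb R^b$ with mean $\bar z$, put
$$B[z]=2\bar z-\frac1{b'}\sum_{j\le b'}(z_j+z_{j^*}).$$
The map $j\mapsto j^*$ on $\{1,\dots,b'\}$ is injective and misses six of the $b$ indices. So $B$ is a linear form whose coefficients have absolute sum $O(1/b)$.

**Lemma A.1.** *Let $Z$ be admissible with $|Z_j|\le L$. Put $\xi_j=\xi_{Z_j}$ and $D_j=2\langle\xi_j,\xi_{j^*}\rangle$. Then*
$$|D_j|\le4L,\qquad|ED_j|\le CL\alpha_n,\qquad|ED_iD_j-\tau(Z_1)^21_{\{i=j\}}|\le CL^2\alpha_n,$$
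*and*
$$U[Z]=\frac2b\sum_j\|\xi_j\|^2+O_P(L/b),\qquad U[Z]-V[Z]=\frac1{b'}\sum_{j\le b'}D_j+O_P(L/b),$$
$$\hat\tau[Z]=\Big(\frac1{b'}\sum_{j\le b'}D_j^2\Big)^{1/2}+O_P(L/\sqrt b).$$

*Proof.* The variables $\xi_j(t)$ are centred, bounded by one, and vanish for $|t|>L$. The bounds on $D_j$, $ED_j$ and $ED_j^2$ follow by applying (F1) under the integral signs.

Let $i<j$. If $j\ge i+2$, the smallest of the indices $i,i^*,j,j^*$ is at distance at least two from the other three. If $j=i+1$, this holds for the largest one, since $(i^*,j^*)$ equals $(i+2,i+7)$ or $(i+6,i+3)$. In both cases (F1) gives
$$|E\,\xi_i(t)\xi_{i^*}(t)\xi_j(u)\xi_{j^*}(u)|\le4\alpha_n.$$
Integration over $t$ and $u$ bounds $ED_iD_j$.

Similarly, the mean $\bar\xi$ of the $\xi_j$ satisfies $E\|\bar\xi\|^2\le CL(1/b+\alpha_n)\le CL/b$. The expansions now follow from $\|\xi_j\|^2\le2L$, the bound on $B$, and the identities
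$$U[Z]=\frac{2b}{b-1}\Big(\frac1b\sum_j\|\xi_j\|^2-\|\bar\xi\|^2\Big),\qquad|Z_j-Z_{j^*}|=\|\xi_j\|^2+\|\xi_{j^*}\|^2-D_j,$$
$$R_j+R_{j^*}-\bar R-|Z_j-Z_{j^*}|=2\langle\xi_j-\bar\xi,\xi_{j^*}-\bar\xi\rangle,$$
where the $R_j$ are computed from $Z$. ∎

**Lemma A.2.** *For $x\in\mathbb R^b$, put $x_j^L=(-L)\vee(x_j\wedge L)$, $e_j=(|x_j|-L)_+$ and $w_{jk}=(e_j\wedge e_k)1_{\{x_jx_k>0\}}$. Let $N_L=\#\{j:e_j>0\}$, and let $\bar w$ be the average of $w_{jk}$ over $j\ne k$. If $e_je_{j^*}=0$ for all $j\le b'$, then*
$$U[x]-V[x]=U[x^L]-V[x^L]+B[e]-2\bar w,\qquad0\le\bar w\le\bar eN_L/b,$$
$$|\hat\tau[x]-\hat\tau[x^L]|\le C\bar e\sqrt{N_L/b}.$$

*Proof.* For all $j,k$,
$$|x_j-x_k|=|x_j^L-x_k^L|+e_j+e_k-2w_{jk}.\tag{A.2}$$
We have $w_{jj^*}=0$ and $w_{jk}\le e_k1_{\{e_j>0\}}$, which gives the first line. The double centring in $\hat\tau$ annihilates $e_j+e_k$, and the $j$-th row mean of $w$ is at most $\bar e1_{\{e_j>0\}}$. This gives the second line. ∎

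**Lemma A.3.** *Let $Z$ be admissible. For $j\le b'$, let $D_j$ be a function of $Z_j,\dots,Z_{j+6}$, with $|D_j|$ bounded by a constant of order $o(\sqrt b)$. Suppose that, uniformly in $j$, $ED_j=o(b^{-1/2})$, $ED_j^2\to v$, and $ED_jD_{j+k}\to0$ for each fixed $k\ge1$. Then*
$$b^{-1/2}\sum_jD_j\xrightarrow{\mathcal D}\mathcal N(0,v),\qquad b^{-1}\sum_jD_j^2\xrightarrow{P}v.$$

*Proof.* We use Bernstein's blocking method. Fix $K\ge7$ and split the indices into alternating groups of lengths $K$ and $7$. An incomplete last group is negligible.

By (F1), the characteristic function of the sum over all groups of one kind differs by at most $16b\alpha_n\to0$ from the one obtained with independent groups. By Lindeberg's theorem, the two sums divided by $\sqrt b$ therefore converge to $\mathcal N(0,Kv/(K+7))$ and $\mathcal N(0,7v/(K+7))$. Letting $K\to\infty$ proves the first claim.

For the second claim, split the indices into residue classes modulo $8$. In each class, the same factorization allows us to treat the $D_j^2$ as independent. Chebyshev's inequality then applies, because $ED_j^4=o(b)$. ∎

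**Proof of Proposition 3.4.** By a diagonal argument, choose $L=o(\sqrt b)$ such that $E(|Z_1|-L/2)_+=o(L/\sqrt b)$. With the notation of Lemma A.2 for $x=Z$,
$$Ee_1\to0,\qquad P(e_1>0)=o(b^{-1/2}).$$
The hypothesis of Lemma A.2 fails with probability at most $b(P(e_1>0)^2+\alpha_n)\to0$. Also $\bar e=o_P(1)$, $N_L/b=o_P(b^{-1/2})$ and $B[e]=o_P(1/b)$. Hence $Z$ may be replaced by $Z^L$ in both assertions.

Double centring annihilates additive functions and is a contraction in $L^2$. So (A.2) gives, with $e_1'$ an independent copy of $e_1$,
$$|\tau(Z_1)-\tau(Z_1^L)|\le2\|e_1\wedge e_1'\|_2\le2(Ee_1e_1')^{1/2}=2Ee_1\to0.$$
Now apply Lemmas A.1 and A.3 to $Z^L$, with $v=1$. ∎

### A.3. Proofs of Propositions 3.5 and 3.6

**Proof of Proposition 3.5.** (a) Let $\varphi$ and $\varphi_0$ be the characteristic functions of $\nu_1$ and $W$. From $|x|=\frac2\pi\int_0^\infty(1-\cos tx)t^{-2}dt$ we get
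$$H(\delta)=\frac2\pi\int_0^\infty|\varphi(t)|^2\frac{1-\cos t\delta}{t^2}\,dt=:\|\varphi\|_\delta^2.$$
The same formula shows that $\|e^{itx}-e^{ity}\|_\delta^2\le4|x-y|$. By Minkowski's inequality and (3.2),
$$\|\varphi-\varphi_0\|_\delta\le2E|\nu_1-W|^{1/2}\le C(E|W|+E|\bar Y|)=o(n^{-1/4}).$$
It thus suffices to prove the claims for $\|\varphi_0\|_\delta^2$.

Lemma 3.2 gives $|\varphi_0(t)|^2\le Ce^{-ct^2/\ell}+C(t/\ell)^{2-2s}$. The first term contributes at most $C\sqrt\ell\,\delta^2$. Since $s>1/2$, the second contributes
$$C\ell^{2s-2}|\delta|^{2s-1}=O\big(n^{-1/2-3(2s-1)(1-s)/4}\big)=o(n^{-1/2}).$$
This proves the upper bound.

Now assume (G) and fix $K$. The range $t>K\sqrt\ell$ contributes at most $Cn^{-1/2}\int_K^\infty e^{-cu^2}du+o(n^{-1/2})$. On $t\le K\sqrt\ell$ we have, uniformly, $t\delta\to0$ and $|\varphi_0(t)|^2-e^{-\kappa^2t^2/\ell}\to0$, by (F3). Letting $K\to\infty$ yields
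$$\|\varphi_0\|_\delta^2=\frac{\delta^2}\pi\int_0^\infty e^{-\kappa^2t^2/\ell}dt+o(n^{-1/2}),$$
which is the stated expansion.

(b) For $\delta=O(\varepsilon_n)$, put
$$\chi_\delta(x)=\frac2\pi\operatorname{Re}\int_{1/n}^\infty e^{itx}\frac{1-e^{it\delta}}{t^2}\,dt.$$
This differs from $|x+\delta|-|x|$ by at most $|\delta|(|x|+|\delta|)/n$. The difference is negligible, because $E|\nu_1|=O(1)$. The function $\chi_\delta$ is a mixture of exponentials with total variation at most $\Lambda=C\varepsilon_n\log n$.

Put $\chi_{jk}=\chi_{d_j-d_k}(\nu_j-\nu_k)$, so that $|\chi_{jk}|\le\Lambda$. Applying (F1) to the exponentials gives
$$E\chi_{jk}=H(d_j-d_k)+O(\Lambda\alpha_n+1/n)\qquad\text{if }|j-k|\ge2.$$
It also gives $\operatorname{Cov}(\chi_{jk},\chi_{j'k'})=O(\Lambda^2\alpha_n)$ if the four indices have mutual distances at least two.

In both $U$ and $V$, the exceptional pairs and quadruples form a proportion $O(1/b)$. The error in (b) is therefore $O_P(\Lambda/\sqrt b+1/n)$, and $\Lambda/\sqrt b=O(n^{-1/2}b^{-1/4}\log n)$. ∎

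**Proof of Proposition 3.6.** We first record an expansion. Suppose that $\hat\sigma_j^2=y_j+d_j+z_j$, where $\max_j(|d_j|+|z_j|)\to0$ in probability. By Lemma 3.1 and Taylor's formula, with probability tending to one,
$$\hat\nu_j=\nu_j+d_j+r_j,\qquad|r_j|\le C(|z_j|+|d_j||y_j-1|+d_j^2)\qquad\text{for all }j.\tag{A.3}$$

Let $\bar\mu_j$ and $v_j$ be the sample mean and variance of $\mu(i/n)$ on block $j$, so that $v_j\le Cb^{-2}$. Under the null hypothesis, $\hat\sigma_j^2=y_j+v_j+z_j$ with
$$z_j=\frac2\ell\sum_{i\in\text{block }j}Y_i(\mu(i/n)-\bar\mu_j).$$
By (A1), $Ez_j^2\le C/(\ell b^2)$. Thus (A.3) holds with $d=v$, and $|z|_1=o_P(n^{-1/2})$.

If $s<3/4$ or $\mu$ is constant, then $|\hat\nu-\nu|_1=o_P(n^{-1/2})$, and (3.1) finishes the proof.

Let $3/4\le s<7/9$. Then $b^{-2}=O(n^{-4/9})$, and $E|y_j-1|=o(n^{-1/4})$ by Lemma 3.3(c). So $|r|_1=o_P(n^{-1/2})$, and (3.1) removes $r$. By (3.4), $\max_jv_j=o(\varepsilon_n)$. Proposition 3.5 then removes $v$ from $U$ and $V$, and (3.1) removes it from $\hat\tau$. ∎

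### A.4. Proofs of Theorem 2.4 and Corollary 2.5

**Proof of Theorem 2.4.** By Proposition 3.6, it suffices to treat $U[Z]$ for $Z_j=\sqrt\ell\,\nu_j/\kappa$.

By (3.2), $Z_1^2\le C\ell(W^2+\bar Y^2)$. This is uniformly integrable, by (F3) applied to $(Y_i^2-1)$ and to $(Y_i)$. Also $E|Z_1-S_\ell/(\kappa\sqrt\ell)|=O(\ell^{-1/2})$. For fixed $k\ge1$, delete the first $\lfloor\ell^{1/4}\rfloor$ terms from the sum over block $1+k$. Then (F1) and (F3) show that $(Z_1,Z_{1+k})\to(N,N')$ in distribution. In particular,
$$\theta_n\to2/\sqrt\pi,\qquad\tau(Z_1)\to\tau_0.\tag{A.4}$$

By uniform integrability, there is $L\to\infty$ with $L=o(\sqrt b)$ and $E(|Z_1|-L)_+=o(b^{-1/2})$. Replacing $Z$ by $Z^L$ changes $U[Z]$ and $\theta_n$ by $o_P(b^{-1/2})$.

Put $g_n(x)=E|x-Z_1^L|$. For the law of $Z_1^L$ we have $\|\xi_x\|^2=g_n(x)-\frac12Eg_n(Z_1^L)$. So Lemma A.1 gives
$$U[Z]-\theta_n=\frac1b\sum_{j\le b'}D_j+o_P(b^{-1/2}),\qquad D_j=2g_n(Z_j^L)-2Eg_n(Z_1^L).$$
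The functions $g_n$ are 1-Lipschitz and converge to $x\mapsto E|x-N|$. Uniform integrability then gives $ED_j^2\to\psi^2$ and $ED_jD_{j+k}\to0$. Lemma A.3 completes the proof. ∎

**Proof of Corollary 2.5.** The assumptions imply (G) and $s>1/2$. Under these assumptions, Lemma 3.7 of [9], taken without separating gaps, states that
$$\frac{E|S_\ell-S_\ell'|}{\kappa\sqrt\ell}=\frac2{\sqrt\pi}+o(b^{-1/2}),$$
where $S_\ell'$ is an independent copy of $S_\ell$. That lemma does not require $s<3/4$. By (3.2), the left side differs from $\theta_n$ by $O(\ell^{-1/2})=o(b^{-1/2})$.

For $s<7/9$, apply Theorem 2.4. For $s\ge7/9$, apply Theorem 4.1 with $f_n=0$ and $\mu(x)=x^2$. ∎

### A.5. Proofs for Section 4

**Proof of Theorem 4.1.** (a) Let $\bar f_j$ be the mean of $f_n(i/n)$ on block $j$, and put $d_j=\varepsilon_n\bar f_j+v_j$. Then $\hat\sigma_j^2=y_j+d_j+z_j$, where, with $\sigma_i=\sigma(i/n)$ and sums over block $j$,
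$$z_j=\frac{\varepsilon_n}\ell\sum f_n(\tfrac in)(Y_i^2-1)+\Big(\frac1\ell\sum Y_i\Big)^2-\Big(\frac1\ell\sum\sigma_iY_i\Big)^2+\frac2\ell\sum\sigma_iY_i(\mu(\tfrac in)-\bar\mu_j).$$
Under (G), both $(Y_i)$ and $(Y_i^2)$ have absolutely summable covariances. Hence $E|z_j|\le C(\ell^{-1}+\ell^{-1/2}b^{-1})=o(n^{-1/2})$ and $E|y_j-1|\le C\ell^{-1/2}$. As $b=o(\sqrt n)$ and $\max_j|d_j|=O(\varepsilon_n)$, (A.3) applies and gives $|r|_1=o_P(n^{-1/2})$.

Let $x\in(0,1)$ be a point where $f$ is continuous and $\mu$ is differentiable, and let $j=\lceil bx\rceil$. The design points of blocks $j$ and $j^*$ lie within $O(1/b)$ of $x$. Hence $\bar f_j\to f(x)$ and $b^2v_j\to\mu'(x)^2/12$, and likewise for $j^*$. Almost every $x$ is such a point. By (3.4) and dominated convergence,
$$\frac1{b(b-1)}\sum_{j\ne k}\frac{(d_j-d_k)^2}{\varepsilon_n^2}\to2\int g^2-2\Big(\int g\Big)^2,\qquad\frac1{b'}\sum_{j\le b'}\frac{(d_j-d_{j^*})^2}{\varepsilon_n^2}\to0.$$
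Proposition 3.5 and (3.1) now give
$$\sqrt n(U(n)-U[\nu])\xrightarrow P\kappa\lambda,\qquad\sqrt n(V(n)-V[\nu])\xrightarrow P0,\qquad\sqrt\ell(\hat\tau_n-\hat\tau[\nu])\xrightarrow P0.$$
By Proposition 3.4 and (A.4), $\sqrt\ell\,\hat\tau[\nu]\to\kappa\tau_0$ in probability. The claims follow from Theorems 2.2 and 2.4 for constant $\mu$.

(b) Put $t_n=b^{-2}/\varepsilon_n\to\infty$ and $d=v/t_n$. As in (a), $\sqrt n(U[\nu+d]-U[\nu])$ converges in probability to some $c_1>0$. The map $t\mapsto U[\nu+td]$ is convex, so
$$U[\nu+v]-U[\nu]\ge t_nn^{-1/2}(c_1+o_P(1)).$$
For $\mu(x)=x^2$ we have $|v_j-v_{j^*}|\le Cb^{-3}$. Hence $V[\nu+v]-V[\nu]=o(t_nn^{-1/2})$.

The remainder in $\hat\nu=\nu+v+r$ satisfies, by (A.3),
$$|r|_1=o_P(n^{-1/2})+O_P(b^{-2}\ell^{-1/2}+b^{-4})=o_P(t_nn^{-1/2}).$$
By (3.1), also $\hat\tau_n=o_P(t_n\ell^{-1/2})$. Since $U[\nu]-V[\nu]$ and $U[\nu]-\kappa\theta_n/\sqrt\ell$ are $O_P(n^{-1/2})$, both statistics tend to $+\infty$. ∎

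**Proof of Proposition 4.2.** The trend changes each block standard deviation by at most $\sqrt{v_j}\le C/b$. So Lemma 3.1 gives $\min_j\hat\sigma_j^2\ge c$ with probability tending to one.

Since $\sigma^2$ is càdlàg, its oscillation on a block, averaged over the blocks, tends to zero. Together with (A1) and the $L^1$ ergodic theorem, this gives $b^{-1}\sum_jE|\hat\sigma_j^2-\sigma^2(j\ell/n)|\to0$.

Put $x_j=\log\sigma^2(j\ell/n)$. As $(\log u-\log v)^2\le C|u-v|$ for $u,v\ge c$, we obtain $|\hat\nu-x|_2\to0$ in probability. Finally,
$$U[x]\to\iint|\log\sigma^2(t)-\log\sigma^2(u)|\,dt\,du>0,\qquad V[x]\to0,\qquad\hat\tau[x]=O(1).$$
Now apply (3.1). ∎

### A.6. Proof of Theorem 2.3

**Sufficiency.** The inequality $s>1/(1+a)$ gives (A3). It remains to check (A4) for $s\ge1/2$.

Put $r=p/2$. Decreasing $a$ for this purpose, we may assume that $s/a+(1+s)/r=1$. Then $1-1/r=s\gamma$ with $\gamma=1/a+1/r$. Splitting the integral at $u=x^{-1/\gamma}$ gives
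$$\int_0^1u^{-1/r}\min(u^{-\gamma},x)\,du\le Cx^{1-s}.$$
We have $\alpha^{-1}(u)\le Cu^{-1/a}$ and $Q(u)=o(u^{-1/r})$ as $u\to0$. Any fixed range $u\ge u_0>0$ contributes $O(1)$ to $I(x)$. Hence $I(x)=o(x^{1-s})$.

For i.i.d. noise, $I(x)=E[Y_1^2(Y_1^2\wedge x)]$. This is $o(x^{1-s})$ by dominated convergence when $p\ge2+2s$.

For necessity we give three counterexamples, one for each condition.

**Long blocks: $s\ge7/9$.** Take i.i.d. Gaussian noise and $\mu(x)=x^2$, and apply Theorem 4.1.

**Slow mixing: $s\le1/(1+a)$.** Take $\mu=0$. Let $(G_m)_{m\in\mathbb Z}$ be i.i.d. non-negative integers with $P(G_m\ge k)=k^{-1-a}/2$ for $k\ge1$. Let $h_i$ be the indicator that $i$ lies in none of the intervals $[m,m+G_m)$. Then $P(h_i=1)=\prod_{k\ge1}(1-k^{-1-a}/2)>0$.

Put $Y_i=ch_i\eta_i$, with independent $\eta_i$ uniform on $[-1,1]$ and $c$ chosen to give variance one. This process is bounded and satisfies (A1) and (A2) by Example 2.1.

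Ignoring the intervals with $m\le0$ makes $(Y_i)_{i\ge k}$ independent of $(Y_i)_{i\le0}$. It changes $(Y_i)_{i\ge k}$ with probability at most $\sum_{j>k}j^{-1-a}$. Thus $\beta(k)=O(k^{-a})$.

Since $n\ell^{-1-a}\ge1$, with probability bounded away from zero there is $m\in[1,n/2]$ with $G_m\ge2\ell$. Then some block variance vanishes. So $U(n)$ is undefined and $T_n=0$ on this event, which rules out a normal limit.

**Heavy tails: $s\ge1/2$, $s>1/(1+a)$ and $s/a+(1+s)/r>1$.** Take $\mu=0$. For a sample size $n$ put
$$\varpi=\frac1{4\ell\sqrt b},\qquad q=\lceil\varpi^{-1/(1+a)}\rceil,\qquad x=n^{1/2+\eta}.$$
In the i.i.d. case take $q=1$. Since $1/(1+a)<s$, we have $q=o(\ell)$.

The inequality $s/a+(1+s)/r>1$ is equivalent to $r(1+a)<(1+s)(a+r)$. We can therefore fix $\eta\in(0,(1-s)/4)$ so small that
$$(x/q)^rq\varpi=O(n^{-\eta}).\tag{A.5}$$

*Construction.* Choose $n_1<n_2<\cdots$ increasing sufficiently fast, and let $\varpi_k,q_k,x_k$ be the values at $n=n_k$. Take mutually independent Bernoulli($\varpi_k$) variables $J_{k,m}$, uniform variables $\zeta_i$ on $[0,1]$, and symmetric signs $\epsilon_i$. Put
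$$Y_i=\epsilon_i\Big(\zeta_i+\sum_kA_{k,i}\Big)^{1/2},\qquad A_{k,i}=\frac{x_k}{q_k}\sum_{m=i-q_k+1}^iJ_{k,m}.$$
Each $J_{k,m}=1$ starts a *run* of level $k$ and length $q_k$, which adds $x_k$ to the sum of squares. By scale invariance, we need not normalize the variance.

This process belongs to the required class:

- As $q_k\varpi_k\le1$, we have $EA_{k,i}^r\le C(x_k/q_k)^rq_k\varpi_k$. So (A.5) gives $E|Y_1|^p<\infty$.
- The signs give (A1), and the variables $\zeta_i$ give (A2).
- Ignoring the runs that start before time $1$ shows that $\beta(h)\le C\sum_{k:q_k>h}q_k\varpi_k\le C\sum_{k:q_k>h}q_k^{-a}=O(h^{-a})$. If all $q_k=1$, the process is i.i.d.

*Reduction.* Let $n=n_k$. With probability tending to one, no run of level above $k$ meets the sample, and we delete these levels. Non-adjacent groups of blocks are then independent.

Let $\tilde Y$ be built from the levels below $k$ alone, with block variances $\tilde y_j$ and $\gamma_k=E\tilde Y_1^2\in[1/2,C]$. This process is bounded, finitely dependent, and determined by $n_1,\dots,n_{k-1}$. We may therefore take $n_k$ so large that
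$$E(\tilde y_1-\gamma_k)^4\le\ell^{-2}\log n.\tag{A.6}$$
By Lemma 3.1, with probability tending to one $T_n$ can be computed from
$$Z_j=\sqrt\ell\,\log\frac{y_j\vee c_0}{\gamma_k},$$
where $c_0<1/2$ is small enough. This array is admissible with $\alpha_n=0$. Moreover,
$$E|Z_1|\le C\big((\log n)^{1/4}+\sqrt\ell\,\varpi x\big)\le Cn^\eta.$$

*The truncated statistic.* Put $L=b^{1/3}$, and call a block *hit* if a run of level $k$ meets it. This has probability at most $(\ell+q)\varpi\le1/(2\sqrt b)$.

By (A.6), $\max_j\sqrt\ell\,|\tilde y_j-\gamma_k|=o_P(L)$. So, with probability tending to one, $|Z_j|>L$ only for hit blocks, and $N_L=O_P(\sqrt b)$. Also $\tau(Z_1^L)\le2E|Z_1^L|\le C(\log n)^{1/4}$. Lemma A.1 with $\alpha_n=0$ now gives
$$\sqrt b\,|U[Z^L]-V[Z^L]|+\hat\tau[Z^L]=O_P((\log n)^{1/4}).\tag{A.7}$$

*The large blocks.* With probability tending to one, at least $c\sqrt b$ blocks contain a whole run of level $k$. For such a block, $y_j\ge\tilde y_j+x/\ell-\bar Y_j^2$, where $\bar Y_j$ is its mean. Here $\max_j\bar Y_j^2=O_P(b/\ell)=o_P(x/\ell)$, and $L/\sqrt\ell=o(x/\ell)$. Hence, with probability tending to one, all these blocks satisfy
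$$Z_j\ge\sqrt\ell\,\log\big(1+cn^\eta\sqrt{b/\ell}\big)\ge c\sqrt b\,\log n.$$
The last step uses $b=O(\ell)$ and the concavity of the logarithm. In the notation of Lemma A.2, this gives $\sqrt b\,\bar w\ge c\log n$.

*Conclusion.* The probability that $j$ and $j^*$ are both hit for some $j$ is at most $1/4$. So Lemma A.2 applies with probability at least $3/4-o(1)$. Its other error terms are
$$\sqrt b\,B[e]=O_P(n^\eta b^{-1/2})=o_P(1),\qquad\bar e\sqrt{N_L/b}=O_P(n^\eta b^{-1/4})=o_P(1).$$
Together with (A.7), this yields
$$\liminf_{k\to\infty}P\big(T_{n_k}\le-\sqrt{\log n_k}\big)\ge\frac34.$$
Thus $(T_n)$ is not even tight. ∎

### A.7. Auxiliary Results from the Literature

In (F1) and (F2), $X$ and $X'$ are measurable with respect to $\sigma$-fields $\mathcal A$ and $\mathcal A'$ whose strong mixing coefficient is $\alpha$. We write $Q_X$ for the upper quantile function of $|X|$.

**(F1)** (Ibragimov's inequality; see [7, Chapter 1].) For real variables, $|EXX'-EX\,EX'|\le4\alpha\|X\|_\infty\|X'\|_\infty$. The constant $16$ works for complex variables. By duality, $E|E(X\mid\mathcal A')-EX|\le4\alpha\|X\|_\infty$ for real $X$.

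**(F2)** (Rio [7, Theorem 1.1].) $|\operatorname{Cov}(X,X')|\le4\int_0^\alpha Q_XQ_{X'}$.

**(F3)** (Doukhan, Massart and Rio [3].) Let $(X_i)$ be strictly stationary, centred and strongly mixing, with $\int_0^1\alpha^{-1}Q_{X_1}^2<\infty$. Then $v=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X_k)$ converges absolutely, and $m^{-1/2}\sum_{i\le m}X_i\to\mathcal N(0,v)$ in distribution. The second moments converge as well, so the squares of these normalized sums are uniformly integrable.

**(F4)** (Esseen's inequality; see [6, Chapter III].) For every real random variable $X$ and $\eta>0$,
$$\sup_xP(x\le X\le x+\eta)\le C\eta\int_{|t|\le1/\eta}|Ee^{itX}|\,dt,$$
with an absolute constant $C$.
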